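# Pseudogroup duality without étaleness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson and Lenz proved an adjunction between pseudogroups and étale groupoids. We extend the correspondence, including its morphisms, to non-étale groupoids. For locales we obtain an equivalence of categories covering all open groupoids, and an algebraic description of all their actions. For spaces we obtain an adjunction that contains the Lawson–Lenz adjunction. Its fixed points also include all Lie groupoids and all locally compact Hausdorff groupoids with Haar system. The key fact is that continuity of an action is equivalent to the module condition $Q\otimes_QM\cong M$. We deduce a finitary Stone duality for all totally disconnected locally compact Hausdorff open groupoids.

## 1. Introduction

### 1.1 Previous results

Lawson and Lenz [LL, Theorems 2.22 and 2.23] proved an adjunction between pseudogroups with callitic morphisms and étale groupoids with covering functors. It restricts to a duality between spatial pseudogroups and sober étale groupoids. On objects, the correspondence is due to Resende [R07] and Matsnev–Resende [MR]. The best extensions known to me are of two kinds.

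*More morphisms, but still étale.* Buss, Exel and Meyer [BEM] relate homomorphisms of inverse monoids to actors, which are defined below. Resende describes the actions [R12] and the bi-actions and actors [R15] of étale localic groupoids by quantale modules. Kudryavtseva–Lawson [KL] and Cockett–Garner [CG] allow more morphisms and replace groupoids by categories. In all these dualities the source map is a local homeomorphism.

*Beyond étale.* Protin and Resende [PR] characterise the quantales of open localic groupoids, at the level of objects. A module description of actions was announced in the survey [R05, §8]. However, Quijano and Resende [QR] later record that only a functor from actions to modules is readily available, and that the étale results "do not seem to work for arbitrary open groupoids". They recover those results for groupoids with a suitable étale cover, using modules over the quantale of the cover.

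We prove the functorial correspondence for arbitrary open localic groupoids, with no cover and no local bisections. We then derive the topological adjunction.

### 1.2 Definitions

A *quantal frame* will mean a frame $Q$ with an associative product preserving joins in each variable, and a join-preserving involution with $(ab)^*=b^*a^*$. The top element is $1$. No multiplicative unit is assumed. The *base* of $Q$ is $L=\{u:u1\le u\}$.

Call $Q$ a **chunk**, after Weil's group chunks, if

- **(Q1)** $ab\wedge c\le a(b\wedge a^*c)$;
- **(Q2)** $a=\bigvee\{c:cc^*c\le a\}$;
- **(Q3)** $a1\le\bigvee\{c:cc^*\le aa^*\}$.

Here (Q1) is the usual modular law for relations, and (Q2) and (Q3) are versions of axioms in [PR].

A **$Q$-frame** is a frame $M$ with an associative left action of $Q$, preserving joins in each variable, such that

- **(N)** every element of $M$ is a join of elements $a\cdot m$;
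- **(A)** $(u\wedge a)\cdot m=(u\cdot1)\wedge(a\cdot m)$ for $u\in L$.

Condition (A) is a non-unital form of the anchor condition in [R12]. Right $Q$-frames are defined symmetrically.

Let $Q\otimes_QM$ be the sup-lattice tensor product modulo $ab\otimes m=a\otimes b\cdot m$. Borrowing a term from non-unital ring theory (see [BV]), call $M$ **firm** if the action map $Q\otimes_QM\to M$ is bijective.

A **generalised pseudogroup** is a chunk that is firm over itself. A **morphism** $Q\to R$ is a firm $Q$-frame structure on $R$ with $a\cdot(mn)=(a\cdot m)n$. Composition is determined by $a\cdot(m\cdot t)=(a\cdot m)\cdot t$. We will see that this gives a category $\mathbf{GPs}$, and that its unital objects form a category equivalent to that of pseudogroups.

In a groupoid, $gh$ is defined when $d(g)=r(h)$. A topological or localic groupoid $G$ is *open* if $r$ is open. Its frame of opens $\mathcal O(G)$ is then a quantal frame.

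A *bi-action* consists of commuting left and right actions, with each anchor map invariant under the other action. An **actor** $G\rightsquigarrow H$ [BS, BEM] is a left action of $G$ on $H_1$ that forms a bi-action with right multiplication. Actors compose by the rule $g\cdot(h\cdot k)=(g\cdot h)\cdot k$. Actors between groups are continuous homomorphisms. A covering functor $H\to G$ of étale groupoids gives an actor $G\rightsquigarrow H$.

For the topological theorem we need a fibrewise form of local compactness, in the spirit of [N].

- An open topological groupoid $H$ is **tame** if its fibres $H^x=r^{-1}(x)$ are sober and each open $b\subseteq H_1$ is a union of opens $a$ with the following *tube property*. If $x\in r(a)$ and opens $c_i$ cover $b\cap H^x$, then finitely many $c_i$ cover $a\cap r^{-1}(w)$ for some open $w\ni x$.
- In a chunk, write $a\Subset b$ if the following holds. Whenever $u\in L$ and $b\wedge u\le\bigvee_{i\in I}c_i$, the element $a1\wedge u$ is covered by those $w\in L$ for which some finite $F\subseteq I$ satisfies $a\wedge w\le\bigvee_{i\in F}c_i$ and $w\le c_i1$ for all $i\in F$. The chunk is **tame** if $b=\bigvee\{a:a\Subset b\}$ for every $b$.

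"Locally compact" means that each point has a base of compact neighbourhoods.

### 1.3 New results

**Theorem A (all open localic groupoids).**

1. Up to isomorphism, the generalised pseudogroups are exactly the quantal frames $\mathcal O(\mathcal G)$ of open localic groupoids.
2. For every such $\mathcal G$, the category of $\mathcal G$-locales is dual to the category of firm $\mathcal O(\mathcal G)$-frames and $\mathcal O(\mathcal G)$-linear frame homomorphisms.
3. Bi-actions correspond to commuting pairs of firm module structures. For a right $\mathcal G$-locale $Z'$ and a left one $Z$, we have $\mathcal O(Z'\times_{\mathcal G}Z)\cong\mathcal O(Z')\otimes_{\mathcal O(\mathcal G)}\mathcal O(Z)$.
4. $\mathcal O$ is an equivalence from open localic groupoids with actors to $\mathbf{GPs}$.

**Theorem B (the adjunction).** For a tame generalised pseudogroup $Q$, the completely prime filters of $Q$ form a tame groupoid $\mathsf G(Q)$. For a tame groupoid $H$, $\mathcal O(H)$ is a tame generalised pseudogroup. There is an adjunction
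$$\operatorname{Actors}(\mathsf G(Q),H)\;\cong\;\mathbf{GPs}(Q,\mathcal O(H)).$$
The unit at $Q$ is invertible exactly when the base of $Q$ is spatial. The counit at $H$ is invertible exactly when $H_0$ is sober.

The following groupoids are tame:

- all étale groupoids;
- all sober locally compact open groupoids with Hausdorff unit space;
- all action groupoids of locally compact Hausdorff groups on arbitrary spaces.

Every pseudogroup gives a tame generalised pseudogroup, and the bijection above extends that of [LL, Theorem 2.22].

Below, $\ll$ is the way-below relation. Call a product or action *$\ll$-preserving* if $a'\ll a$ and $m'\ll m$ imply $a'\cdot m'\ll a\cdot m$.

**Theorem C (dualities with no spatiality hypothesis).** With actors as the morphisms of groupoids, there are the following equivalences of categories.

1. Sober locally compact open groupoids with Hausdorff unit space correspond to chunks that are continuous lattices with regular base and $\ll$-preserving product. The morphisms $Q\to R$ are the $\ll$-preserving $Q$-frame structures on $R$ with $a\cdot(mn)=(a\cdot m)n$. Firmness is automatic.
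2. Totally disconnected locally compact Hausdorff open groupoids correspond to *Boolean chunks*, the finitary algebras defined in §6.
3. Open quasi-Polish groupoids correspond to generalised pseudogroups whose frame is countably presented.

Part A(1) builds on the object-level theorem of [PR]. Its new content is that firmness can replace their multiplicativity axiom. The main new statements are A(2)–(4) and B. Part C(2) treats in one duality both the Boolean étale groupoids of [LL, Theorem 3.25] and totally disconnected locally compact groups. For the latter, a duality using cosets is given in [MN].

## 2. Results used

For a locale map $f$, write $f^{-1}$ for the frame homomorphism. If $f$ is open, write $f_!$ for the left adjoint of $f^{-1}$. The functor $\operatorname{Loc}$ from spaces to locales has the right adjoint $\operatorname{pt}$.

**F1** [JT]. The frame of a pullback $Y\times_XZ$ is the module tensor product $\mathcal O(Y)\otimes_{\mathcal O(X)}\mathcal O(Z)$. Open maps are stable under pullback. They satisfy the Frobenius law $f_!(a\wedge f^{-1}b)=f_!a\wedge b$, and the Beck–Chevalley law that direct image commutes with pullback. In particular $(f\times\mathrm{id})_!(a\otimes b)=f_!a\otimes b$. If $f$ is open and has a section, then $f_!f^{-1}=\mathrm{id}$.

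**F2** [PR, §2]. A quantal frame $Q$ is the quantale of an open localic groupoid if and only if it satisfies (Q2) and the following four conditions, where $u$ ranges over $L$:

- **(B)** $b(u\wedge c)=(b\wedge u^*)c$;
- **(O)** $(u\wedge b)c=u\wedge bc$;
- **(R)** $\upsilon(a):=\bigvee\{c:cc^*\le a\}$ lies in $L$;
- **(multiplicativity)** the right adjoint of the product map $Q\otimes_LQ\to Q$ preserves joins.

The frame of objects is then $L$, with $r^{-1}(u)=u$ and $d^{-1}(u)=u^*$. The inverse image of the unit map is $\upsilon$.

**F3** [R07; R15, §2; MR]. Pseudogroups, with monoid homomorphisms preserving compatible joins, are equivalent to *inverse quantal frames*, with unital quantale homomorphisms. The inverse quantal frames are the quantales of étale localic groupoids. They are also exactly the unital quantales among those in F2.

The equivalence sends $S$ to its enveloping quantale $\mathcal L^\vee(S)$. It recovers $S$ as the set of partial units, that is, the $s$ with $ss^*,s^*s\le e$, where $e$ is the unit. Every element is a join of partial units. The base is $\{f1:f\le e\}$, and $fa=f1\wedge a$ for $f\le e$. The points of the associated localic groupoid form the groupoid of germs, or completely prime filters, of $S$.

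**F4.** The continuous frames are the topologies of sober locally compact spaces. In such a space, $a\ll b$ means that $a\subseteq K\subseteq b$ for some compact $K$ [HL]. The countably presented frames are the topologies of quasi-Polish spaces, and these spaces are sober [H].

## 3. Firmness implies continuity

Let $Q$ be a chunk. Applying (Q2) to $cc^*c$ gives $c\le cc^*c$. Hence $c\le c1$ and $11=1$, and $L=\{a1:a\in Q\}$ is a subframe. Applying the involution to (Q1) and (Q3) gives
$$ba\wedge c\le(b\wedge ca^*)a,\tag{Q1$'$}$$
$$1a^*\le\bigvee\{c:c^*c\le aa^*\}.\tag{Q3$'$}$$

**Lemma 3.1.** A chunk satisfies (B), (O) and (R), and is a $Q$-frame over itself.

*Proof.* Let $u\in L$. By (Q1′), $bc\wedge u\le(b\wedge uc^*)c\le(b\wedge u)c$. The reverse inequality is clear, so (O) holds.

Again by (Q1′), $b(u\wedge c)\le(b\wedge1u^*)c=(b\wedge u^*)c$. The involution gives the reverse inequality, so (B) holds.

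If $cc^*\le a$, then (Q3) gives $c1\le\upsilon(a)$. This proves (R). Finally, (A) is (O), and (N) follows from (Q2). ∎

Let $M$ be a $Q$-frame. By (N), $1\cdot1=1$, and so $a1\cdot1=a\cdot1$. By (A), $u\mapsto u\cdot1$ is a frame homomorphism $L\to M$. Let $P=Q\otimes_LM$ be its pushout with $u\mapsto u^*$. As a sup-lattice, $P$ is $Q\otimes M$ modulo
$$(a\wedge u^*)\otimes m=a\otimes((u\cdot1)\wedge m).\tag{1}$$

**Lemma 3.2.** Relation (1) holds in $Q\otimes_QM$. Hence there are join-preserving surjections $P\xrightarrow{q}Q\otimes_QM\to M$, with composite $\mu(a\otimes m)=a\cdot m$. Moreover, in $P$,
$$a\otimes m\le a\otimes a^*a\cdot m.\tag{2}$$

*Proof.* By (N) we may take $m=b\cdot n$. In $Q\otimes_QM$, (B) and (A) give
$$(a\wedge u^*)\otimes b\cdot n=(a\wedge u^*)b\otimes n=a(u\wedge b)\otimes n=a\otimes((u\cdot1)\wedge m).$$
For (2), take $u=a^*1$, so that $a\le u^*$. By (Q1), $u\wedge b\le a^*ab$. By (1) and (A), $a\otimes m=a\otimes(u\wedge b)\cdot n\le a\otimes a^*a\cdot m$. ∎

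For $x\in Q$ and $y\in M$, define
$$\Phi(x,y)=\bigvee\{c\otimes z\cdot y:\ c,z\in Q,\ cz\le x\}\in P.$$
The next lemma is the main step. It does not use firmness.

**Lemma 3.3.** Suppose $cz\le\bigvee_ix_iz_i$, where each $z_i$ is an element of $Q$ or a formal identity. Then for every $y\in M$,
$$c\otimes z\cdot y\le W:=\bigvee_i\Phi(x_i,z_i\cdot y).$$

*Proof.* By (N) and (Q2), $y$ is a join of elements $y'=t\cdot n$ with $tt^*\cdot y'\le y$. Fix one and put $v=tt^*$. It suffices to prove $c\otimes z\cdot y'\le W$. The hypothesis is preserved when $c$ and $z$ are decreased, so we may split them into joins.

*Step 1: make $cz$ small.* By (B), $zt=(z\wedge1t^*)t$, so we may assume $z\le1t^*$. By (Q3′) and (Q2), we may split $z$ and assume that $k=zz^*z$ satisfies $k^*k\le v$.

Since $z\cdot y'\le z1\cdot1$, relation (1) lets us assume $c\le1z^*$. By (Q3′), we may split $c$ and assume also that $c^*c\le zz^*$. Put $f=cz$. Then
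$$f^*f\le z^*zz^*z\le k^*k\le v,$$
and by (B),
$$c\le c1=(c\wedge1z^*)1=cz1=f1.$$

*Step 2: localise on the base.* By hypothesis and (Q2), $f$ is the join of the elements $g=f\wedge xz_i$, taken over all $i$ and all $x$ with $xx^*x\le x_i$. The elements $g1$ therefore cover $c$, and each satisfies $g1\le x1$. By (Q3), $c$ is a join of elements $c'$ such that, for some such $i$, $x$ and $g$,
$$c'\le c\wedge g1\quad\text{and}\quad c'c'^*\le xx^*.$$
For such a $c'$, (Q1) gives
$$c'z\le g1\wedge f\le gg^*f\le xz_if^*f\le xz_iv.$$
Using (2) and $v\cdot y'\le y$, we obtain
$$c'\otimes z\cdot y'\le c'\otimes c'^*c'z\cdot y'\le c'\otimes(c'^*x)\cdot(z_i\cdot y).$$
Since $c'(c'^*x)\le xx^*x\le x_i$, the last element lies below $\Phi(x_i,z_i\cdot y)$. ∎

**Proposition 3.4.** If $M$ is firm, then the right adjoint $\mu^\sharp:M\to P$ of $\mu$ is a frame homomorphism, and
$$\mu^\sharp(x\cdot y)=\Phi(x,y).\tag{3}$$

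*Proof.* The map $\Phi$ is monotone and clearly preserves joins in $y$. It preserves joins in $x$ by Lemma 3.3 with every $z_i$ the formal identity.

Lemma 3.3 with a single index gives $\Phi(xs,y)\le\Phi(x,s\cdot y)$. The reverse inequality holds because $cz\le x$ implies $c(zs)\le xs$. So $\Phi$ factors through $Q\otimes_QM$.

By firmness there is a join-preserving map $\sigma:M\to P$ with $\sigma(x\cdot y)=\Phi(x,y)$. Clearly $\mu\Phi(x,y)\le x\cdot y$, so $\mu\sigma\le\mathrm{id}$.

If $cc^*c\le x$, then (2) gives $c\otimes y\le c\otimes c^*c\cdot y\le\Phi(x,y)$. By (Q2), $x\otimes y\le\Phi(x,y)$, so $\mathrm{id}\le\sigma\mu$. Thus $\sigma=\mu^\sharp$. Being a right adjoint, it also preserves meets. ∎

## 4. Proof of Theorem A

Let $\mathcal G$ be an open localic groupoid with multiplication $\mathsf m$, and put $Q=\mathcal O(\mathcal G)$. Formulas involving elements of locales refer to generalised points.

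**$Q$ is a chunk.** Axiom (Q2) is part of F2. Since $a\le\upsilon(aa^*)\in L$, (Q3) holds.

By Frobenius, $ab\wedge c=\mathsf m_!((a\otimes b)\wedge\mathsf m^{-1}c)$. If $g\in a$, $h\in b$ and $gh\in c$, then $h=g^{-1}(gh)\in a^*c$. Hence $(a\otimes b)\wedge\mathsf m^{-1}c\le a\otimes(b\wedge a^*c)$, which gives (Q1).

**Actions give firm $Q$-frames.** Let $Z$ be a $\mathcal G$-locale with anchor $\rho$ and action $\alpha:\mathcal G_1\times_{\mathcal G_0}Z\to Z$. The involution $\tau(g,z)=(g^{-1},gz)$ exchanges $\alpha$ with the projection to $Z$. Hence $\alpha$ is open. It also has a section, given by the units.

On $M=\mathcal O(Z)$, put $a\cdot m=\alpha_!(a\otimes m)$. The identity $\alpha_!\alpha^{-1}=\mathrm{id}$ gives (N). Frobenius gives $(u\wedge a)\cdot m=\rho^{-1}(u)\wedge(a\cdot m)$. Therefore $\rho^{-1}(u)=u\cdot1$, and (A) holds.

Let $\beta(g,h,z)=(gh,z)$ and $\gamma(g,h,z)=(g,hz)$. These maps are open, and
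$$\beta_!(a\otimes b\otimes m)=ab\otimes m,\qquad\gamma_!(a\otimes b\otimes m)=a\otimes b\cdot m.$$
So $\alpha\beta=\alpha\gamma$ gives associativity, and we also have $q\beta_!=q\gamma_!$.

Because $\mathcal G$ is a groupoid, the square $\alpha\beta=\alpha\gamma$ is a pullback. Also $\beta$ has a section. By F1,
$$q\alpha^{-1}\alpha_!=q\gamma_!\beta^{-1}=q\beta_!\beta^{-1}=q.$$
Thus $q\alpha^{-1}$ is inverse to $Q\otimes_QM\to M$, and $M$ is firm.

**Proof of (1).** Taking $Z=\mathcal G_1$ shows that $\mathcal O(\mathcal G)$ is firm. Conversely, a firm chunk satisfies the conditions of F2, by Lemma 3.1 and Proposition 3.4.

**Proof of (2).** Let $M=\mathcal O(Z)$ be a firm $Q$-frame. Define locale maps $\rho$ and $\alpha$ by $\rho^{-1}(u)=u\cdot1$ and $\alpha^{-1}=\mu^\sharp$. We check the action laws using (3) and the formula $\mathsf m^{-1}(x)=\bigvee_{cz\le x}c\otimes z$.

*Anchor law.* Clearly $u\otimes1\le\alpha^{-1}(u\cdot1)$. Conversely, if $cz\le u$, then $c\otimes z\cdot1=(c\wedge1z^*)\otimes1$ and $c\wedge1z^*\le cz1\le u$. By (3), $\alpha^{-1}(u\cdot1)=u\otimes1$. This says that $\rho(gz)=r(g)$.

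*Unit law.* The map $z\mapsto(1_{\rho(z)},z)$ has inverse image $a\otimes m\mapsto(\upsilon(a)\cdot1)\wedge m$. By (A) and the unit law of $\mathcal G$, this sends $\Phi(x,y)$ to
$$\Big(\bigvee_{cz\le x}\upsilon(c)\wedge z\Big)\cdot y=x\cdot y.$$

*Associativity.* Both $\beta^{-1}\alpha^{-1}$ and $\gamma^{-1}\alpha^{-1}$ send $x\cdot y$ to
$$\bigvee\{c\otimes c'\otimes z\cdot y:\ cc'z\le x\}.$$

So $\alpha$ is an action. The two constructions are mutually inverse, because $\alpha_!$ and $\alpha^{-1}$ are adjoint and determine each other.

Now let $f:Z\to Z'$ be a locale map between $\mathcal G$-locales. If $f$ is equivariant, its equivariance square is a pullback, and Beck–Chevalley makes $f^{-1}$ linear. Conversely, suppose $f^{-1}$ is linear. Then $f^{-1}(u\cdot1)=u\cdot1$, so $f$ respects anchors. By (3),
$$\alpha^{-1}f^{-1}(x\cdot y)=\Phi(x,f^{-1}y)=(\mathrm{id}\otimes f^{-1})\,\alpha'^{-1}(x\cdot y).$$
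Hence $f$ is equivariant.

**Proof of (3).** Let $\mathcal G$ act on the left of $Z$ and $\mathcal H$ on the right. If these form a bi-action, taking direct images shows that the module actions commute.

Conversely, suppose the module actions commute. An open $w$ with $1\cdot w\le w$ satisfies $\mathrm{pr}_2^{-1}w\le\alpha^{-1}w$. Applying $\tau$ gives equality, so $w$ is invariant. The anchor of the right action pulls opens back to elements $1_M\cdot b$ with $b\in\mathcal O(\mathcal H)$, and
$$1_Q\cdot(1_M\cdot b)=(1_Q\cdot1_M)\cdot b=1_M\cdot b.$$
So this anchor is $\mathcal G$-invariant. Symmetrically, the other anchor is $\mathcal H$-invariant. The maps $(g,z,h)\mapsto(gz)h$ and $(g,z,h)\mapsto g(zh)$ are therefore defined. They are open and have the same direct image on generators, so they are equal.

The locale $Z'\times_{\mathcal G}Z$ is by definition the coequaliser of the two open maps
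$$Z'\times_{\mathcal G_0}\mathcal G_1\times_{\mathcal G_0}Z\rightrightarrows Z'\times_{\mathcal G_0}Z.$$
Its frame is the equaliser of their inverse images. Passing to left adjoints, this is the sup-lattice coequaliser of their direct images. It is thus $\mathcal O(Z')\otimes_L\mathcal O(Z)$ modulo $m'\cdot a\otimes m=m'\otimes a\cdot m$. These relations already imply the relations over $L$: apply the calculation in Lemma 3.2 to $m'=n'\cdot a$ and $m=b\cdot n$. This proves the formula.

**Proof of (4).** Apply (2) and (3) to $Z=\mathcal H_1$ with its right multiplication. This gives a bijection between actors $\mathcal G\rightsquigarrow\mathcal H$ and morphisms $\mathcal O(\mathcal G)\to\mathcal O(\mathcal H)$. Identity actors correspond to left multiplication.

Taking direct images in $g\cdot(h\cdot k)=(g\cdot h)\cdot k$ shows that a composite actor satisfies $a\cdot(m\cdot t)=(a\cdot m)\cdot t$. By (N), this identity determines its action. So composition in $\mathbf{GPs}$ is well defined, and $\mathcal O$ is a fully faithful functor. It is essentially surjective by (1). ∎

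## 5. Proof of Theorem B

The functor $\operatorname{Loc}$ does not preserve pullbacks in general, and $\operatorname{pt}$ does not preserve open maps. The next two lemmas deal with these problems.

**Lemma 5.1.** Let $H$ be tame and let $p:Y\to H_0$ be continuous. Regard $H_1$ as a space over $H_0$ by either $r$ or $d$.

1. $\operatorname{Loc}$ preserves the pullback $H_1\times_{H_0}Y$.
2. Continuous maps $Y\to H_1$ over $H_0$ correspond bijectively to locale maps $\operatorname{Loc}Y\to\operatorname{Loc}H_1$ over $\operatorname{Loc}H_0$.
3. $\operatorname{Loc}H$ is an open localic groupoid, and $\mathcal O(H)$ is a tame generalised pseudogroup.

*Proof.* By inversion it suffices to treat $r$.

(1) The comparison map $\mathcal O(H_1)\otimes_{\mathcal O(H_0)}\mathcal O(Y)\to\mathcal O(H_1\times_{H_0}Y)$ is onto. To see that it is injective, suppose $b\times_{H_0}n\subseteq\bigcup_ic_i\times_{H_0}n_i$. Let $a$ have the tube property for $b$, and let $y\in n$ with $x=p(y)\in r(a)$.

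The $c_i$ with $y\in n_i$ cover $b\cap H^x$. So finitely many of them, indexed by $F$, cover $a\cap r^{-1}(w)$ for some open $w\ni x$. The neighbourhood $n_y=p^{-1}(w)\cap\bigcap_{i\in F}n_i$ of $y$ then satisfies $a\otimes n_y\le\bigvee_ic_i\otimes n_i$. Hence
$$a\otimes n=a\otimes(n\cap p^{-1}r(a))\le\bigvee_ic_i\otimes n_i.$$
Taking the join over $a$ gives $b\otimes n\le\bigvee_ic_i\otimes n_i$, as required.

(2) If $Y$ is a point, this follows from (1) and sobriety of the fibres. In general, a locale map over $\operatorname{Loc}H_0$ therefore determines a unique function $Y\to H_1$ over $H_0$ with the prescribed inverse images of opens. This function is continuous.

(3) The first claim follows from (1). By Theorem A, $\mathcal O(H)$ is a generalised pseudogroup. The tube property implies $a\Subset b$: apply it at $x$ to those $c_i$ that meet $H^x$, and shrink $w$ into $\bigcap_{i\in F}r(c_i)$. ∎

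By (1), $\operatorname{Loc}$ carries actors between tame groupoids to localic actors and preserves their composition. So $\mathcal O$ is a functor on tame groupoids.

Now let $Q=\mathcal O(\mathcal G)$ be tame. Put $G=\mathsf G(Q)=\operatorname{pt}\mathcal G$. This is a topological groupoid because $\operatorname{pt}$ preserves limits. Its arrows are the completely prime filters of $Q$, and its opens are the sets $X_a$ of filters containing $a$. For $x\in G_0$ and $u\in L$, write $x\in u$ when $x$ lies in the open set determined by $u$.

**Lemma 5.2.** The groupoid $G$ is tame. For every continuous map $Y\to G_0$, and using either $r$ or $d$,
$$\mathcal G_1\times_{\mathcal G_0}\operatorname{Loc}Y=\operatorname{Loc}(G_1\times_{G_0}Y).\tag{4}$$

*Proof.* We first prove a claim, by a relative version of the prime-element argument of [HL].

> **Claim.** Suppose $a\Subset b$, $x\in a1$, and the sets $X_{c_i}$ cover $X_b\cap G^x$. Then $a\wedge w\le\bigvee_{i\in F}c_i$ for some finite $F$ and some $w\in L$ with $x\in w$.

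Write $s\Subset_xt$ if, whenever $x\in u$ and $t\wedge u\le\bigvee_je_j$, there are $w\ni x$ and a finite $F$ such that $s\wedge w\le\bigvee_{j\in F}e_j$ and $x\in e_j1$ for all $j\in F$. If $s\Subset t$ and $x\in s1$, then $s\Subset_xt$.

This relation interpolates. Suppose $s\Subset_xt$. By tameness, $t$ is the join of the elements $e$ with $e\Subset e'\Subset t$ for some $e'$. So there are finitely many chains $e_j\Subset e_j'\Subset t$ with $x\in e_j1$ and $s\wedge w\le\bigvee_je_j$ for some $w\ni x$. Then $t'=\bigvee_je_j'$ satisfies $t'\le t$ and $s\Subset_xt'\Subset_xt$.

We can therefore choose $b=b_0\ge b_1\ge\cdots$ with $a\Subset_xb_k$ and $b_{k+1}\Subset_xb_k$ for all $k$. Put
$$\mathcal F=\{s\in Q:\ b_k\wedge w\le s\text{ for some }k\text{ and some }w\ni x\}.$$
This is a filter. Since $b_{k+1}\Subset_xb_k$, its complement is closed under directed joins.

Let $o$ be the largest element of $L$ with $x\notin o$, and put $c=o\vee\bigvee_ic_i$. If $c\in\mathcal F$, the claim follows from $a\Subset_xb_k$, because $x\notin o1$ excludes $o$ from the finite subcover.

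If $c\notin\mathcal F$, Zorn's lemma gives an element $\pi\ge c$ maximal outside $\mathcal F$. It is prime, by distributivity. The completely prime filter $g=\{s:s\not\le\pi\}$ contains $\mathcal F$ and omits $c$. Thus $g\in X_b$, $r(g)=x$, and $g$ lies in no $X_{c_i}$. This contradiction proves the claim.

Now let $x\in b1$, and choose $a\Subset b$ with $x\in a1$. If $X_b\cap G^x$ were empty, the claim for the empty family would give $a\wedge w=0$ for some $w\ni x$. Then $a1\wedge w=0$ by (O), which is impossible. So $r(X_b)$ is the open set determined by $b1$, and $G$ is open.

The claim also gives the tube property. The fibres of $G$ are sober, since they are the spaces of points of the localic fibres. Hence $G$ is tame.

Next suppose $X_b\subseteq X_c$ and $a\Subset b$. By the claim, the $w\in L$ with $a\wedge w\le c$ cover all points of $a1$. Hence $a\otimes1\le c\otimes1$ in $Q\otimes_L\mathcal O(G_0)$. Taking joins gives $b\otimes1\le c\otimes1$. Every element of this tensor product has the form $b\otimes1$, so $Q\otimes_L\mathcal O(G_0)\cong\mathcal O(G_1)$.

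This is (4) for $Y=G_0$. The general case follows by pasting pullbacks and applying Lemma 5.1(1) to $G$. Inversion gives the version for $d$. ∎

**The adjunction.** Let $H$ be tame. By Theorem A, morphisms $Q\to\mathcal O(H)$ are the same as localic actors $\mathcal G\rightsquigarrow\operatorname{Loc}H$.

The anchor $\operatorname{Loc}H_1\to\mathcal G_0$ of such an actor is the same as a continuous map $H_1\to G_0$. By (4), its action is a locale map
$$\operatorname{Loc}(G_1\times_{G_0}H_1)\to\operatorname{Loc}H_1$$
lying over $(g,h)\mapsto d(h)$. By Lemma 5.1(2), this is the same as a continuous map $(g,h)\mapsto g\cdot h$ with $d(g\cdot h)=d(h)$.

Each remaining actor axiom equates two maps whose domain is an iterated pullback. By (4) and Lemma 5.1(1), the localic domain is $\operatorname{Loc}$ of the topological one. The two maps go either into $\mathcal G_0$, or into $\operatorname{Loc}H_1$ over a common continuous map to $H_0$. So each axiom holds for the locale maps exactly when it holds for the continuous maps.

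This gives the required bijection. It is natural in $H$, since composition of actors is given by the same formula in both settings. Thus $\mathsf G(Q)$ represents $\mathbf{GPs}(Q,\mathcal O(-))$, and $\mathsf G$ extends to a left adjoint of $\mathcal O$.

**Fixed points.** If $L$ is spatial, (4) gives $\operatorname{Loc}G=\mathcal G$, and the unit is invertible. If $H_0$ is sober, Lemma 5.1(2) shows that $H_1$ is sober, and the counit is invertible.

For the converses, note that an actor with anchor $\rho$ induces the map $y\mapsto\rho(1_y)$ on objects, and that this assignment is a contravariant functor. For the unit this map is $\operatorname{Loc}\operatorname{pt}\mathcal G_0\to\mathcal G_0$. For the counit it is $H_0\to\operatorname{pt}\operatorname{Loc}H_0$. So invertibility forces spatiality and sobriety respectively.

**The three classes are tame.**

- *Étale groupoids.* The fibres are discrete. Let $a\subseteq b$ be an open bisection and let $x\in r(a)$. Choose $c_i$ containing the single point of $a\cap H^x$, and take $w=r(a\cap c_i)$.
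- *Sober locally compact groupoids with $H_0$ Hausdorff.* The fibres are closed, hence sober. Let $a\subseteq K\subseteq b$ with $K$ compact. A finite union $c$ of the $c_i$ covers $K\cap H^x$. Take $w=H_0\setminus r(K\setminus c)$.
- *Action groupoids.* The arrow space can be identified with $\Gamma\times Y$ so that $r$ is the projection. Take $a=V\times U$ with $V\subseteq K$, $K$ compact and $K\times U\subseteq b$. Then apply the ordinary tube lemma.

**Recovering Lawson–Lenz.** By F3 and Theorem A(1), the unital generalised pseudogroups are the quantales $\mathcal L^\vee(S)$.

These are tame. Let $s\le b$ be a partial unit, and suppose $b\wedge u\le\bigvee_ic_i$. The elements $w_i=(s\wedge c_i)1\le c_i1$ cover $s1\wedge u$, and
$$s\wedge w_i\le(s\wedge c_i)(s\wedge c_i)^*s\le c_is^*s\le c_i.$$
Thus $s\Subset b$, and $b$ is a join of such $s$.

A morphism between unital objects has the form $a\cdot m=\theta(a)m$, where $\theta(a)=a\cdot e$ is a unital homomorphism. Conversely, any unital homomorphism $\theta$ defines a unital module, which is firm. It satisfies (A), because for $f\le e$,
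$$\theta(f1\wedge a)m=\theta(f)\theta(a)m=\theta(f)1\wedge\theta(a)m$$
and $\theta(f1)1=\theta(f)1$. So pseudogroups embed fully in $\mathbf{GPs}$.

For $H$ étale, our bijection therefore matches actors $\mathsf G(S)\rightsquigarrow H$ with pseudogroup morphisms from $S$ to the open bisections of $H$. A continuous covering functor $f:H\to\mathsf G(S)$ gives the actor $g\cdot h=\tilde gh$, where $\tilde g$ is the unique lift of $g$ with domain $r(h)$. Then $X_s\cdot m=f^{-1}(X_s)m$. The corresponding morphism is $s\mapsto f^{-1}(X_s)$, which is the bijection of [LL, Theorem 2.22]. ∎

## 6. Proof of Theorem C

**Proposition 6.1.** Let $Q$ be a chunk with regular base, and let $M$ be a $Q$-frame. If $Q$ and $M$ are continuous lattices and the action is $\ll$-preserving, then $M$ is firm.

*Proof.* Write $t\lhd b$ if the elements $c$ with $cc^*t\le b$ have join $1$. We first show that every $b$ is a join of elements $t\lhd b$.

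By (Q2) and regularity, $b$ is a join of elements $t=s\wedge u$, where $ss^*s\le b$ and there is $z\in L$ with
$$u\in L,\qquad z\wedge u=0,\qquad z\vee s1=1.$$
By (B), $z^*t=0$, so $zz^*t\le b$. The elements $c$ with $cc^*\le ss^*$ satisfy $cc^*t\le b$, and they cover $s1$ by (Q3). Hence $t\lhd b$.

Now suppose $a\cdot m\le\bigvee_ib_i\cdot n_i$. Let $a'\ll a$ and $m'\ll m$. Since $a'\cdot m'\ll a\cdot m$, there are finitely many $t_j\lhd b_{i_j}$ with $a'\cdot m'\le\bigvee_jt_j\cdot n_{i_j}$.

Taking a common refinement of finitely many covers, we can write $a'$ as a join of elements $c$ with $cc^*t_j\le b_{i_j}$ for all $j$. By (2), in $Q\otimes_QM$,
$$c\otimes m'\le c\otimes c^*c\cdot m'\le\bigvee_jc\otimes c^*t_j\cdot n_{i_j}=\bigvee_jcc^*t_j\otimes n_{i_j}\le\bigvee_ib_i\otimes n_i.$$
Taking joins over $c$, $a'$ and $m'$ gives $a\otimes m\le\bigvee_ib_i\otimes n_i$. So $Q\otimes_QM\to M$ is injective. It is surjective by (N). ∎

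**Proof of C(1).** Let $G$ be a groupoid of the stated kind. It is tame, and $\mathcal O(G)$ is continuous. The space $G_0$ is locally compact Hausdorff, hence regular.

Consider an actor $G\rightsquigarrow H$ between two such groupoids, and compact sets $K\subseteq G_1$ and $K'\subseteq H_1$. The set $K\times_{G_0}K'$ is closed in $K\times K'$, so $K\cdot K'$ is compact. By F4, the action is $\ll$-preserving. The identity actor gives the same conclusion for the product.

Conversely, let $Q$ be a chunk of the stated kind. It is firm by Proposition 6.1. By F4, it is the topology of a sober locally compact space $G_1$. Its subframe $L$ is spatial and regular, so $G_0=\operatorname{pt}L$ is Hausdorff.

If an open $a$ misses the fibre $G^x$, then it lies below $r^{-1}(G_0\setminus\{x\})\in L$, and so does $a1$. Hence $r(a)$ is the open set determined by $a1$, and $r$ is open. The argument in §5 for locally compact groupoids now gives the tube property, so $Q$ is tame. By Lemma 5.2, $Q\cong\mathcal O(\mathsf G(Q))$ as quantal frames.

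Finally, firm morphisms between such chunks come from actors by Theorem B, so they are $\ll$-preserving. The converse is Proposition 6.1. ∎

**Definition.** A **Boolean chunk** is a Boolean algebra $A$, possibly without a top, with an associative product and an involution satisfying $(ab)^*=b^*a^*$. Both operations preserve finite joins in each variable, and:

- $ab\wedge c\le a(b\wedge a^*c)$ and $a\le aa^*a$;
- every $a$ is a finite join of elements $c$ with $cc^*c\le a$;
- every $ab$ is a finite join of elements $c$ with $cc^*\le aa^*$.

A morphism $A\to B$ is an associative action of $A$ on $B$, preserving finite joins in each variable, such that:

- $a\cdot(mn)=(a\cdot m)n$;
- every element of $B$ is a finite join of elements $a\cdot m$;
- $(a\cdot n)\wedge(b\cdot m)\le(b\wedge aa^*b)\cdot m$.

**Proof of C(2).** The compact opens of a totally disconnected locally compact Hausdorff open groupoid form a Boolean chunk. This follows from C(1), by refining the covers in (Q2) and (Q3) to finite covers by compact opens.

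Conversely, let $A$ be a Boolean chunk and let $Q$ be its frame of ideals, with the operations extended by joins. The three axioms give (Q1)–(Q3). The frame $Q$ is continuous, and $I\ll J$ exactly when some element of $A$ lies between $I$ and $J$. So the product is $\ll$-preserving.

It remains to check that the base is regular. For $a,b\in A$, (Q1) gives
$$a1\wedge b=aa^*b\wedge b\in A.\tag{5}$$
So $a1$ has a complement $z$ in $Q$, namely the join of the elements $b\setminus(a1\wedge b)$. By (O), $a1\wedge z1=(a1\wedge z)1=0$, so $z\in L$. The complemented elements $a1$ generate $L$ under joins, so $L$ is regular.

By C(1), $Q$ is the topology of an open groupoid whose arrow space is the Stone space of $A$. An action between two such ideal frames is $\ll$-preserving exactly when it restricts to a map $A\times B\to B$. The second morphism axiom is then (N), by compactness. The third is the non-trivial inequality in (A), by (5). ∎

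**Proof of C(3).** Countably presented frames are closed under pushouts and retracts. By F4, quasi-Polish groupoids and their actors are therefore the same as localic groupoids with countably presented arrow frame and their actors.

The two notions of openness agree here. A continuous open map is open as a locale map. Conversely, suppose $r$ is open as a locale map and $x\in r_!(a)$. By Beck–Chevalley, the localic fibre of $a$ over $x$ is non-trivial. It is countably presented, so it has a point. Thus $r(a)=r_!(a)$ is open. Now apply Theorem A. ∎

## 7. Scope of the results

Firmness cannot be omitted, either for modules or for objects.

*Modules.* Let $\mathcal O(\mathbb R)$ act on $\mathcal O(\mathbb R\setminus\{0\})$ by $U\cdot V=(U+V)\setminus\{0\}$. This is associative, because deleting one point from an open set does not change its sum with an open set. Conditions (N) and (A) hold. But $\mathbb R\cdot(0,\infty)$ is the whole space, which is impossible for a continuous action of the connected group $\mathbb R$.

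*Objects.* The topology of the additive group $\mathbb Q$ is a chunk. For $U$ open in $\mathbb Q$, let $\tilde U$ be the interior of its closure in $\mathbb R$. The map
$$U\otimes V\mapsto\tilde U+\tilde V=U+\tilde V=\tilde U+V$$
is well defined from $\mathcal O(\mathbb Q)\otimes_{\mathcal O(\mathbb Q)}\mathcal O(\mathbb Q)$ to $\mathcal O(\mathbb R)$. It separates $\mathbb Q\otimes\mathbb Q$ from $\bigvee\{U\otimes V:\sqrt2\notin\tilde U+\tilde V\}$, although both have product $\mathbb Q$. So this chunk is not firm.

Thus Theorem A covers every open localic groupoid, while the topological theorems exclude some open groupoids, such as the incomplete group $\mathbb Q$. We have also not treated the extension from groupoids to categories made in [KL, CG].
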